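# Decay of the Vacuum under Localized Time-Dependent Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particle creation in two models in three space dimensions. The first is a massive Dirac field in an external electromagnetic field whose time-dependent part is confined to a ball. We prove that the expected number of pairs is at least a constant times the total time during which the field varies at a given minimal rate. In particular, every non-static periodic field of this kind, whatever its strength and frequency, creates pairs at a positive rate and at arbitrarily high energies. The vacuum persistence probability then decays exponentially.

The second model is a massless scalar field outside a perfectly reflecting body of arbitrary shape which moves in a bounded region. We prove the corresponding lower bound for the number of radiated quanta. Thus no periodic motion of the surface is radiationless.

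## 1. Introduction

A time-dependent classical background can create particles out of the vacuum. The two standard examples are pair creation by an electromagnetic field [28] and radiation by a moving mirror, known as the dynamical Casimir effect [10, 23]. For pair creation there are exact formulas for special homogeneous fields, perturbation theory, and semiclassical methods [4, 6, 28]. Mirrors can be treated exactly in one space dimension [10, 12]. In three dimensions the calculations rely on special geometries or small displacements [8, 9, 22].

Rigorous work has dealt mainly with the existence of the scattering operator in Fock space [27, 31] and with the adiabatic limit [24, 25]. The strongest result we know which asserts that pairs are actually created is that of Pickl and Dürr [25]. It concerns a slowly switched electric potential strong enough to carry a bound state across the spectral gap.

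These results leave a basic question open. Must the vacuum decay under every persistent localized forcing, or can the forcing be tuned so that the production rate vanishes? Exact cancellations do occur.

- A plane wave creates no pairs at any intensity [28], and a uniformly accelerated mirror does not radiate [17].
- Successive pulses can interfere destructively [1], and a homogeneous pulse can be tuned to create nothing at a prescribed momentum [19].
- In one dimension there are transparent time-periodic Dirac potentials of scalar and pseudoscalar type, which do not mix positive and negative energies at all [7].

For a single pulse, one can deduce that some pairs are created from the Reeh–Schlieder property [26] and Ito's inverse scattering theorem [16]. That argument needs an open set spacelike to the support of the field, and it gives no information about a rate.

We answer the question in both models. For pair creation we consider, with $\hbar=c=1$,

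$$
i\partial_t\psi=(H_0+V_A(t))\psi,\qquad H_0=-i\alpha\cdot\nabla+m\beta+\phi(|x|),\qquad V_A=A_0-\alpha\cdot\mathbf A, \tag{1.1}
$$

on $L^2(\mathbb R^3;\mathbb C^4)$, with $m>0$. The static potential $\phi(|x|)$ is real and smooth on $\mathbb R^3$, tends to zero at infinity, and satisfies $\int_0^\infty|\phi'|\,dr<\infty$. It may be zero, or the Coulomb potential of an extended nucleus of any charge. The real potential $A=(A_0,\mathbf A)$ vanishes outside $B=\{|x|<R\}$. Its field is

$$
F=(-\nabla A_0-\partial_t\mathbf A,\ \nabla\times\mathbf A).
$$

Let $U_A(t,s)$ be the propagator. We call $A$ a *pulse* if it vanishes for large $|t|$. In that case we put $S_A=e^{iTH_0}U_A(T,-T)e^{iTH_0}$, with $T$ large. If $Q=1_{(-\infty,0)}(H_0)$, the expected number of created electrons and positrons is

$$
N(A)=\|(1-Q)S_AQ\|_{HS}^2+\|QS_A(1-Q)\|_{HS}^2 . \tag{1.2}
$$

We show that a non-static periodic field which is left on for a long time $\tau$ gives $N\ge c\tau$ with $c>0$. Periodicity is not needed, and the general statement is Theorem 1. Theorem 3 is the analogous statement for mirrors.

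### 1.1 Outline of the strategy

By compactness, the lower bound reduces to a rigidity statement: a background which acts for all time and creates no particles is static.

Causality makes the transition amplitudes analytic in the upper half plane under a simultaneous shift of the initial and final energies. Suppose that they vanish for transitions from below $-\Lambda$ to above $\Lambda$, and in the reverse direction. Then they vanish whenever the energy changes by more than $2\Lambda$. This is the crossing argument of dispersion theory [11]; see [2] for crossing of Bogoliubov coefficients, and [3] for a related use of causality and positive energy.

A very fast electron acquires a phase $e^{-i\chi(s)}$, where $\chi$ is the integral of $A$ along a light ray and $s$ is the arrival time [16, 18]. Since the energy transfer is bounded, this phase continues to an entire function of $s$ of exponential type. It has no zeros, which forces $\chi$ to be constant. The technique of turning the absence of radiation into a restriction on the time spectrum, and then continuing in time, was used for an ionization problem in [5]. Inversion of the light ray transform finishes the proof.

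For a mirror there is no mass gap, and crossing shows that scattering conserves the frequency exactly. Unique continuation and a point source argument of the type used in [20] then show that the surface is at rest.

### 1.2 Statement of results

Fix $R,K>0$. Let $\mathcal A$ be the set of real potentials which vanish for $|x|\ge R$ and satisfy $\|A\|_{W^{3,\infty}(\mathbb R^4)}\le K$. For $\Lambda\ge m$ let $P_\pm=1_{(\Lambda,\infty)}(\pm H_0)$ and

$$
N_\Lambda(A)=\|P_+S_AP_-\|_{HS}^2+\|P_-S_AP_+\|_{HS}^2\le N(A).
$$

This is a lower bound for the expected number of created particles with energy above $\Lambda$.

**Theorem 1 (Pair creation).** *For every $\Lambda\ge m$ and $\varepsilon>0$ there is $c=c(m,\phi,R,K,\Lambda,\varepsilon)>0$ such that every pulse $A\in\mathcal A$, of any duration, satisfies*

$$
N_\Lambda(A)\ \ge\ c\,\Big|\big\{t:\ \sup_x|\partial_tF(t,x)|\ge\varepsilon\big\}\Big| . \tag{1.3}
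$$

Here $|\cdot|$ denotes Lebesgue measure. The proof rests on a result about potentials which need not be pulses. Their *pair amplitudes above $\Lambda$* are defined in Section 1.3.

**Theorem 2 (Rigidity).** *Let $A,A'\in\mathcal A$ and $\Lambda\ge m$.*

*(i) If all pair amplitudes of $A$ above $\Lambda$ vanish, then $F$ is independent of $t$.*

*(ii) If $A=A'$ for $t\le0$ and their pair amplitudes above $\Lambda$ agree, then $F=F'$.*

We now describe the mirrors. Fix $R,\delta>0$ and constants $K_0,K_1,\dots$. Let $\mathcal O$ be the set of real $\rho\in C^\infty(\mathbb R^4)$ such that $\{x:\rho(t,x)>0\}$ is connected for each $t$ and

$$
|\partial^\gamma\rho|\le K_{|\gamma|},\qquad \rho=1\ \text{ for }|x|\ge R/2,\qquad |\nabla\rho|^2-|\partial_t\rho|^2\ge\delta\ \text{ where }|\rho|<\delta . \tag{1.4}
$$

The body is $O(t)=\{x:\rho(t,x)\le0\}$, and it need not be connected. The last condition says that its surface moves more slowly than light. The largest normal speed at time $t$ is

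$$
\mathsf v_\rho(t)=\max_{\partial O(t)}\frac{|\partial_t\rho|}{|\nabla\rho|}.
$$

The field satisfies $\Box u=0$ where $\rho>0$, and $u=0$ where $\rho=0$. We call the motion *finite* if $\rho$ is independent of $t$ for $t\ll0$ and for $t\gg0$.

Let $\mathcal H$ be the Hilbert space of complex free waves with norm

$$
\|f\|^2=\||\nabla|^{1/2}f\|_2^2+\||\nabla|^{-1/2}\partial_tf\|_2^2 .
$$

Let $\omega=i\partial_t$ be the frequency operator on $\mathcal H$. A finite motion has a bounded scattering operator $S_\rho$ on $\mathcal H$ (Lemma 4.1). The expected number of radiated quanta is

$$
N(\rho)=\|1_{(0,\infty)}(\omega)\,S_\rho\,1_{(-\infty,0)}(\omega)\|_{HS}^2 .
$$

**Theorem 3 (Dynamical Casimir effect).** *For every $\varepsilon>0$ there is $c=c(\mathcal O,\varepsilon)>0$ such that every finite motion $\rho\in\mathcal O$ satisfies*

$$
N(\rho)\ \ge\ c\,\big|\{t:\ \mathsf v_\rho(t)\ge\varepsilon\}\big| . \tag{1.5}
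$$

**Remark 1.1.** Let $A$ be smooth, periodic and supported in $\mathbb R\times\overline B$, with $F$ non-static. Multiply it by a cutoff in time which equals $1$ on $[0,\tau]$ and whose derivatives are bounded independently of $\tau$. Then (1.3) gives $N_\Lambda\ge c_\Lambda\tau$ once $\tau$ exceeds a period, for every $\Lambda\ge m$. A radially pulsating nucleus is an example.

When $N$ is finite, the probability that the vacuum persists is $\prod_k(1-\sigma_k^2)^{1/2}$, where the $\sigma_k$ are the singular values of the two operators in (1.2) [27, 31]. It is therefore at most $e^{-N/2}$, and it decays exponentially in $\tau$.

**Remark 1.2.** A periodic motion can be started and stopped by reparametrizing time, and (1.5) then gives $N\ge c\tau$ unless the surface is stationary. This covers a rigid body which oscillates, or which rotates about an axis that is not an axis of revolution. We assume nothing about trapping or accessibility of the surface, although scattering data need not determine a moving obstacle [30].

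### 1.3 Equivalent formulations

We rewrite the matrix elements of $S_A$ in a form which makes sense for all $A\in\mathcal A$.

The operator $H_0$ decomposes into partial waves $j=(\kappa,\mu)$, with $\kappa$ a nonzero integer [31, §4.6]. In each of them the equation $H_0\Phi=E\Phi$ becomes

$$
y_1'=-\frac\kappa r\,y_1+(E+m-\phi)\,y_2,\qquad y_2'=-(E-m-\phi)\,y_1+\frac\kappa r\,y_2 . \tag{1.6}
$$

Up to a factor, exactly one solution is square integrable at $r=0$. Normalize it so that $r^{-|\kappa|}y$ tends to a real unit vector independent of $E$ as $r\to0$. It is then entire in $E$, and real for real $E$. Let $\Phi_j(E)\in L^2_{loc}(\mathbb R^3;\mathbb C^4)$ be the corresponding spinor.

A *wave packet* is a function

$$
f_{j,a}=\int a(E)\Phi_j(E)\,dE,\qquad a\in C_c^\infty(\{|E|>m\}).
$$

**Lemma 1.3.** *Every wave packet lies in $L^2$, and*

$$
e^{-itH_0}f_{j,a}=\int a(E)e^{-iEt}\Phi_j(E)\,dE .
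$$

*Its spectral measure is supported in $\operatorname{supp}a$ and has a bounded density.*

The proof is in Appendix A.

Let $X$ be the space of measurable $v:\mathbb R\to L^2(B;\mathbb C^4)$ with finite norm $\sup_t(1+t^2)\|v(t)\|$. Inner products are antilinear in the first variable. For $u,v\in X$ and $\operatorname{Im}z\ge0$ put

$$
\begin{aligned}
\mathcal T_A^z(u,v)={}&-i\int\langle u(t),V_A(t)v(t)\rangle\,dt\\
&-\iint_{s<t}e^{iz(t-s)}\langle u(t),V_A(t)U_A(t,s)V_A(s)v(s)\rangle\,ds\,dt .
\end{aligned}\tag{1.7}
$$

Since $U_A$ is unitary, this form is bounded on $X$, uniformly in $z$ and in $A\in\mathcal A$. It is continuous in $z$, and analytic for $\operatorname{Im}z>0$.

If $f$ is a wave packet, integration by parts in $E$ shows that $e^{-itH_0}f|_B\in X$. For wave packets $f,g$ we may therefore define

$$
\Gamma_A(f,g)=\mathcal T^0_A\big(e^{-itH_0}f,\ e^{-itH_0}g\big).
$$

The *pair amplitudes above $\Lambda$* are the numbers $\Gamma_A(f_{j,a},f_{j',b})$ with one of $a,b$ supported in $(\Lambda,\infty)$ and the other in $(-\infty,-\Lambda)$.

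For a pulse, two applications of Duhamel's formula give $\Gamma_A(f,g)=\langle f,(S_A-1)g\rangle$. The pair amplitudes are then matrix elements of $P_\pm S_AP_\mp$. If instead $A$ is independent of $t$, the kernel in (1.7) is a convolution and all pair amplitudes vanish. So the conclusion of Theorem 2(i) cannot be improved.

### 1.4 Organization of the paper

Section 2 derives Theorem 1 from Theorem 2, which is proved in Section 3. Section 4 treats mirrors, and Section 5 lists some remaining questions. Three auxiliary lemmas are proved in the appendices.

## 2. Pair Creation

We first show that contributions from different times add up in the Hilbert–Schmidt norm.

**Lemma 2.1.** *Let $H$ be self-adjoint, and suppose that the spectral measure of $g$ has a density bounded by $d$. Then for every Hilbert–Schmidt operator $G$,*

$$
\int_{\mathbb R}\|Ge^{i\tau H}g\|^2\,d\tau\le2\pi d\,\|G\|_{HS}^2 .
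$$

**Proof.** For any $h$, the joint spectral measure of $h$ and $g$ has a density. By the Cauchy–Schwarz inequality its squared $L^2$ norm is at most $d\|h\|^2$. Plancherel's theorem gives

$$
\int|\langle h,e^{i\tau H}g\rangle|^2d\tau\le2\pi d\|h\|^2 .
$$

Take $h=G^*e_n$ and sum over an orthonormal basis $(e_n)$. ∎

**Proof of Theorem 1.** Give $\mathcal A$ the topology of $C^2$ convergence on compact sets. By the Arzelà–Ascoli theorem it is compact, and so is

$$
\mathcal A_\varepsilon=\{A\in\mathcal A:\ \sup_x|\partial_tF(0,x)|\ge\varepsilon\}.
$$

If $A_n\to A$, then $V_{A_n}(t)\to V_A(t)$ and $U_{A_n}(t,s)\to U_A(t,s)$ in norm for each $t,s$. By dominated convergence in (1.7), every pair amplitude is continuous on $\mathcal A$.

By Theorem 2(i), each $A\in\mathcal A_\varepsilon$ has a nonzero pair amplitude above $\Lambda$. Compactness gives finitely many such amplitudes and a number $c_0>0$ with

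$$
\sum_{n=1}^M|\Gamma_A(f_n,g_n)|^2\ge c_0\qquad\text{for all }A\in\mathcal A_\varepsilon . \tag{2.1}
$$

Now let $A\in\mathcal A$ be a pulse with $N_\Lambda(A)<\infty$, and put $A^\tau(t,x)=A(t+\tau,x)$. Then $S_{A^\tau}=e^{-i\tau H_0}S_Ae^{i\tau H_0}$. Hence, with the signs determined by the supports of $f_n$ and $g_n$,

$$
|\Gamma_{A^\tau}(f_n,g_n)|\le\|f_n\|\,\|P_\pm S_AP_\mp e^{i\tau H_0}g_n\| .
$$

Lemmas 1.3 and 2.1 give

$$
\int\sum_{n=1}^M|\Gamma_{A^\tau}(f_n,g_n)|^2\,d\tau\le C\,N_\Lambda(A),
$$

with $C$ independent of $A$. By (2.1), the integrand is at least $c_0$ on the set which appears in (1.3). ∎

## 3. Fields Which Create No Pairs

In this section we prove Theorem 2. Throughout, $A,A'\in\mathcal A$ have the same pair amplitudes above $\Lambda$. Part (i) is the case $A'=0$. The *spectrum* of a bounded function means the support of its Fourier transform.

### 3.1 Continuation in the energy

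**Proposition 3.1.** *Let $h,h'\in L^2(\mathbb R^3;\mathbb C^4)$ vanish in $B$, and let $\tau>0$. Then the function*

$$
s\mapsto\big\langle h',\big(U_A(s+\tau,s)-U_{A'}(s+\tau,s)\big)h\big\rangle
$$

*has spectrum in $[-2\Lambda,2\Lambda]$.*

**Proof.** Write $\mathcal T^z=\mathcal T_A^z-\mathcal T_{A'}^z$. Let $I,I'$ be compact intervals at distance greater than $2\Lambda$, and let $a,b$ be smooth functions supported in $I,I'$ respectively.

*Step 1: Partial waves.* Put

$$
u_z(t)=\int a(\lambda)e^{-i\lambda t}\Phi_j(\lambda+\bar z)\,d\lambda,\qquad v_z(t)=\int b(\lambda)e^{-i\lambda t}\Phi_{j'}(\lambda+z)\,d\lambda .
$$

As elements of $X$, $v_z$ is entire in $z$ and $u_z$ is entire in $\bar z$. Therefore $M(z)=\mathcal T^z(u_z,v_z)$ is analytic for $\operatorname{Im}z>0$ and continuous up to the real axis.

There is an open interval of real $z$ for which one of $I+z$, $I'+z$ lies in $(\Lambda,\infty)$ and the other in $(-\infty,-\Lambda)$. For these $z$,

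$$
M(z)=(\Gamma_A-\Gamma_{A'})\big(f_{j,a(\cdot-z)},f_{j',b(\cdot-z)}\big)=0 .
$$

By the reflection principle $M$ vanishes identically. In particular $M(i)=0$.

*Step 2: Solutions in the ball.* Let $\hat u,\hat v\in C^\infty(\mathbb R;L^2(B;\mathbb C^4))$ be supported in $I,I'$, and suppose that

$$
(H_0-\lambda+i)\hat u(\lambda)=0,\qquad(H_0-\lambda-i)\hat v(\lambda)=0\qquad\text{in }B. \tag{3.1}
$$

Put $u(t)=\int e^{-i\lambda t}\hat u(\lambda)\,d\lambda$, and define $v$ in the same way. We claim that $\mathcal T^i(u,v)=0$.

The component of $\hat v(\lambda)$ in the partial wave $j$ solves (1.6) and is square integrable at the origin. It therefore equals $b_j(\lambda)\Phi_j(\lambda+i)$, with $b_j$ smooth and supported in $I'$. Finite sums of partial wave projections converge to the identity uniformly on compact subsets of $L^2(B;\mathbb C^4)$. So the expansion of $\hat v$ converges in $C^2$ with respect to $\lambda$, and the expansion of $v$ converges in $X$. The same holds for $u$, and Step 1 proves the claim.

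*Step 3: Exterior sources.* Let

$$
w(t)=1_{t>0}\,e^{-t}e^{-itH_0}h,\qquad w'(t)=1_{t<0}\,e^{t}e^{-itH_0}h' .
$$

Their transforms $\int e^{i\lambda t}(\cdot)\,dt$ are $-i(H_0-\lambda-i)^{-1}h$ and $i(H_0-\lambda+i)^{-1}h'$. These are smooth in $\lambda$. They satisfy the second and first equations in (3.1) respectively, because $h$ and $h'$ vanish in $B$. Put

$$
k_a(t)=\frac1{2\pi}\int a(\lambda)e^{-i\lambda t}\,d\lambda . \tag{3.2}
$$

Step 2 gives $\mathcal T^i(k_a*w',\,k_b*w)=0$.

On the other hand, two applications of Duhamel's formula show that

$$
\mathcal T^i_A\big(w'(\cdot-t),w(\cdot-s)\big)=1_{t>s}\,e^{-(t-s)}\big\langle h',(U_A(t,s)-e^{-i(t-s)H_0})h\big\rangle .
$$

Subtract the same identity for $A'$, and set

$$
G(t,s)=1_{t>s}\,e^{-(t-s)}\big\langle h',(U_A(t,s)-U_{A'}(t,s))h\big\rangle .
$$

By Fubini's theorem,

$$
\iint\overline{k_a(t)}\,k_b(s)\,G(t,s)\,ds\,dt=0 .
$$

Since $I,I',a,b$ are arbitrary, the distribution $\iint e^{i\lambda't-i\lambda s}G(t,s)\,ds\,dt$ is supported in $|\lambda'-\lambda|\le2\Lambda$. In the variables $s$ and $\tau=t-s$, the variable dual to $s$ is $\lambda'-\lambda$. As $G$ is bounded and is continuous for $\tau>0$, the assertion holds for each $\tau>0$. ∎

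### 3.2 The high energy limit

For $y\in\mathbb R^3$ and a unit vector $\theta$, define the light ray transform

$$
\chi_A(s,y,\theta)=\int_{\mathbb R}(A_0-\theta\cdot\mathbf A)(s+r,\,y+r\theta)\,dr . \tag{3.3}
$$

It is bounded, since the ray spends a time at most $2R$ in $B$.

**Proposition 3.2.** *For all $y,\theta$, the function $s\mapsto e^{-i\chi_A(s,y,\theta)}-e^{-i\chi_{A'}(s,y,\theta)}$ has spectrum in $[-2\Lambda,2\Lambda]$.*

**Proof.** We use the eikonal limit of [16, 18], which we need only on finite time intervals.

Let $\Pi=\frac12(1+\alpha\cdot\theta)$, and let $\xi$ be a unit spinor with $\Pi\xi=\xi$. The anticommutation relations give $\Pi\alpha\Pi=\theta\Pi$ and $\Pi\beta\Pi=0$. For $g\in C_c^\infty(\mathbb R^3)$, let the scalar function $\psi$ solve

$$
i(\partial_t+\theta\cdot\nabla)\psi=(\phi+A_0-\theta\cdot\mathbf A)\psi,\qquad\psi(s,\cdot)=g .
$$

It is $C^2$ and has compact support in $x$. Put $L=i\partial_t-H_0-V_A$. The function $e=L(\psi\xi)$ is $C^1$ and satisfies $\Pi e=0$. Since

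$$
e^{-ik(\theta\cdot x-t)}\,L\,e^{ik(\theta\cdot x-t)}=L+2k(1-\Pi),
$$

the function $e^{ik(\theta\cdot x-t)}\big(\psi\xi-\frac{e}{2k}\big)$ solves (1.1) up to an error $O(1/k)$ in $L^2$, uniformly on bounded time intervals.

Take $h_k=e^{ik\theta\cdot x}g\,\xi$ and $h_k'=e^{ik\theta\cdot x}g(\cdot-\tau\theta)\,\xi$. Unitarity of $U_A$ gives

$$
\begin{aligned}
&\lim_{k\to\infty}e^{ik\tau}\langle h_k',U_A(s+\tau,s)h_k\rangle\\
&\qquad=\int|g(x)|^2\exp\Big(-i\int_0^\tau(\phi+A_0-\theta\cdot\mathbf A)(s+r,x+r\theta)\,dr\Big)dx .
\end{aligned}
$$

The same holds for $A'$.

Moving $y$ along the ray only translates $s$ in (3.3). We may therefore assume that $\theta\cdot y<-R$, and choose $\tau$ with $\theta\cdot y+\tau>R$. If $g$ is supported near $y$, then $h_k$ and $h_k'$ vanish in $B$, and Proposition 3.1 applies.

A bounded pointwise limit of functions with spectrum in $[-2\Lambda,2\Lambda]$ has spectrum in the same interval. Let $k\to\infty$, and then let $|g|^2$ tend to the unit mass at $y$. The contribution of $\phi$ is a common factor of modulus one, independent of $s$, and the proposition follows. ∎

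### 3.3 Continuation in time

We need the following form of the uniqueness theorem for the light ray transform [16, 29]. Since we assume no decay in $t$, a proof is included in Appendix B.

**Lemma 3.3.** *Let $A$ be bounded and continuous, and zero for $|x|\ge R$. If $\chi_A=0$, then the field of $A$ vanishes as a distribution.*

**Proof of Theorem 2.** (i) Fix $y,\theta$ and take $A'=0$. By Proposition 3.2 and the Paley–Wiener–Schwartz theorem, $W(s)=e^{-i\chi_A(s,y,\theta)}$ extends to an entire function of exponential type. The identity

$$
W(s)\,\overline{W(\bar s)}=1
$$

holds for real $s$, and hence for all $s$. So $W$ has no zeros. By Hadamard's factorization theorem it is the exponential of an affine function.

It follows that $\partial_s\chi_A=iW'/W$ is constant in $s$. The constant is zero because $\chi_A$ is bounded. Thus $\chi_{\partial_tA}=0$, and Lemma 3.3 gives $\partial_tF=0$.

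(ii) The function $e^{-i\chi_A}-e^{-i\chi_{A'}}$ is entire in $s$ and vanishes for $s\ll0$, so it vanishes identically. The continuous function $\chi_A-\chi_{A'}$ therefore takes values in $2\pi\mathbb Z$. It is zero for $s\ll0$, and hence for all $s$. Now apply Lemma 3.3 to $A-A'$. ∎

## 4. Moving Mirrors

In this section we prove Theorem 3. The evolution is no longer unitary, so we have no a priori bound on the scattering operator that is uniform in the duration of the motion. We will obtain such a bound from the absence of radiation.

### 4.1 Setting up the problem

The set $\mathcal O$ is compact for $C^\infty$ convergence on compact sets. Connectedness of the exterior passes to limits because $0$ is a regular value of $\rho(t,\cdot)$. The set is also invariant under $\rho\mapsto\rho^\tau=\rho(\cdot+\tau,\cdot)$.

Let $J=\operatorname{sgn}\omega$ and $T_s=e^{is\omega}$, so that $T_sf(t,x)=f(t-s,x)$. Define

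$$
[f,u](t)=i\int_{\mathbb R^3}\big(\bar f\,\partial_tu-\partial_t\bar f\,u\big)\,dx .
$$

For free waves this is independent of $t$ and equals $\langle f,Ju\rangle$.

Let $\mathcal D\subset\mathcal H$ be the dense subspace of free waves with $C_c^\infty$ Cauchy data. By Huygens' principle, each $g\in\mathcal D$ vanishes in $B$ for large $|t|$. For $\rho\in\mathcal O$, let $u_g^\rho$ be the solution of the Dirichlet problem which equals $g$ for $t\ll0$, extended by zero into the body. For $f,g\in\mathcal D$ put

$$
\mathcal S_\rho(f,g)=[f,u_g^\rho](t).
$$

Here $t$ is any time after which $f$ vanishes in $B$, and the value does not depend on that choice.

**Lemma 4.1.** *(a) The function $u_g^\rho$ exists, is smooth up to the boundary, and has bounded support on bounded time intervals. The form $\mathcal S_\rho(f,g)$ is continuous in $g$ for the $C_c^\infty$ topology of the Cauchy data.*

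*(b) If $\rho_n\to\rho$ in $\mathcal O$, then $u_g^{\rho_n}\to u_g^\rho$ weakly in $H^1(I\times\mathbb R^3)$ for every bounded interval $I$. Moreover $\mathcal S_{\rho_n}(f,g)\to\mathcal S_\rho(f,g)$.*

*(c) For a finite motion, the scattering operator $S_\rho$ is bounded on $\mathcal H$ and commutes with complex conjugation. It satisfies $S_\rho^*JS_\rho=J$ and $\mathcal S_\rho(f,g)=\langle f,JS_\rho g\rangle$.*

These facts follow from standard results, as explained in Appendix C.

### 4.2 Construction of a radiationless motion

**Proposition 4.2.** *Suppose that Theorem 3 fails for some $\varepsilon$. Then there are $\rho\in\mathcal O$ with $\mathsf v_\rho(0)\ge\varepsilon$ and a contraction $S$ on $\mathcal H$ such that*

$$
SJ=JS,\qquad\mathcal S_\rho(f,g)=\langle f,JSg\rangle\quad\text{for }f,g\in\mathcal D. \tag{4.1}
$$

**Proof.** There are finite motions $\rho_n$ with $N(\rho_n)<|Z_n|/n$, where $Z_n=\{t:\mathsf v_{\rho_n}(t)\ge\varepsilon\}$. Write $S_n=S_{\rho_n}$ and $D_n=JS_n-S_nJ$. Complex conjugation exchanges the two off-diagonal blocks of $S_n$, so $\|D_n\|_{HS}^2=8N(\rho_n)$.

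Choose a sequence $(g_k)$ which is dense in $\mathcal D$ for the $C_c^\infty$ topology, and let $(e_k)$ enumerate all the $g_k$ and $Jg_k$. Each $e_k$ has a bounded spectral density with respect to $\omega$. By Lemma 2.1 there are weights $p_k>0$, independent of $n$, such that

$$
\int\sum_kp_k\|D_nT_\tau e_k\|^2\,d\tau\le N(\rho_n).
$$

So the integrand is less than $1/n$ at some $\tau_n\in Z_n$.

Since $S_{\rho^\tau}=T_{-\tau}S_\rho T_\tau$, we may translate each motion and assume that $\tau_n=0$. Then $D_ng\to0$ for every $g$ in the span $\mathcal E$ of the $e_k$. After passing to a subsequence, $\rho_n\to\rho$ with $\mathsf v_\rho(0)\ge\varepsilon$.

Using $S_n^*JS_n=J$ we find

$$
\|S_ng\|^2=\langle S_ng,\,J(S_nJg+D_ng)\rangle=\|g\|^2+\langle S_ng,JD_ng\rangle .
$$

Hence $\|S_ng\|\le\|g\|+\|D_ng\|$. Along a diagonal subsequence, $S_ng$ converges weakly for every $g\in\mathcal E$, and the limit extends to a contraction $S$.

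The space $\mathcal E$ is invariant under $J$, and $D_ng\to0$ on it, so $SJ=JS$. The second identity in (4.1) holds for $g=g_k$ by Lemma 4.1(b),(c). It holds for all $g\in\mathcal D$ by Lemma 4.1(a). ∎

### 4.3 Continuation in the frequency

**Proposition 4.3.** *If (4.1) holds with $S$ bounded, then $\mathcal S_{\rho^\tau}=\mathcal S_\rho$ for all $\tau$.*

**Proof.** Let $f,g\in\mathcal D$ vanish in $B$ for $|t|\ge C$. The function

$$
G(t,s)=\mathcal S_\rho(T_tf,T_sg)-[T_tf,T_sg]=\langle T_tf,\,J(S-1)T_sg\rangle
$$

is bounded. It vanishes for $s\ge t+2C$. Indeed, the pairing may be evaluated at time $t+C$, when the wave $T_sg$ has not yet reached $B$.

Let $a,b$ be smooth and supported in disjoint compact intervals. In the notation (3.2), the function

$$
M(z)=\iint\overline{k_a(t)}\,k_b(s)\,e^{iz(t-s)}G(t,s)\,ds\,dt
$$

is analytic for $\operatorname{Im}z>0$ and continuous up to the real axis. For real $z$,

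$$
M(z)=\big\langle a(\omega-z)f,\ J(S-1)\,b(\omega-z)g\big\rangle .
$$

For $z$ in an open interval, the two shifted supports lie on opposite sides of zero. There $M(z)=0$, because $S$ commutes with $J$. Hence $M$ vanishes identically, and $M(0)=0$ gives

$$
\bar a(\omega)\,S\,b(\omega)=0 .
$$

Since $\omega$ has no eigenvalues, $S$ commutes with $1_{(\lambda,\infty)}(\omega)$ for every $\lambda$, and hence with $T_\tau$. Therefore $\mathcal S_{\rho^\tau}(f,g)=\mathcal S_\rho(T_\tau f,T_\tau g)=\mathcal S_\rho(f,g)$. ∎

### 4.4 Recovery of the surface

We first pass from scattering data to the field outside $B$, using the Radon transform as in [21].

**Lemma 4.4.** *Let $w$ be a smooth solution of $\Box w=0$ in $\mathbb R\times\{|x|>R/2\}$, with bounded support on bounded time intervals. Suppose that $w=0$ for $t\ll0$, and that for each $f\in\mathcal D$ we have $[f,w](t)=0$ for $t\gg0$. Then $w=0$ for $|x|\ge R$. The same holds with time reversed.*

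**Proof.** Multiply $w$ by a smooth cutoff which vanishes near $\{|x|\le R/2\}$ and equals $1$ near $\{|x|\ge R\}$. Fix a time $t_1$, a real $\zeta\in C_c^\infty((R,\infty))$ and a real spherical harmonic $Y$ of degree $l$. Consider the free waves

$$
f_\pm(t,x)=\int_{S^2}\zeta\big(\theta\cdot x\mp(t-t_1)\big)\,Y(\theta)\,d\theta .
$$

The wave $f_\pm$ vanishes in $B$ for $\pm(t-t_1)\ge0$, so $[f_\pm,w]$ is constant on that half line. In particular $[f_-,w](t_1)=0$.

We may add to $\zeta$ a function supported far to the right without changing $[f_+,w](t_1)$. Do this so that $\zeta$ becomes orthogonal to all polynomials of degree at most $l$. By the Funk–Hecke formula, for large $r=|x|$,

$$
f_+(t_1,x)=\frac{2\pi}{r}\,Y(x/r)\int\zeta(\sigma)P_l(\sigma/r)\,d\sigma=0,
$$

where $P_l$ is the Legendre polynomial. The same holds for $\partial_tf_+$. So $f_+\in\mathcal D$, and $[f_+,w](t_1)=0$.

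Let $\mathcal Rw(\sigma,\theta)$ be the integral of $w(t_1,\cdot)$ over the plane $\theta\cdot x=\sigma$. Subtracting the two identities gives

$$
\iint\zeta'(\sigma)\,Y(\theta)\,\mathcal Rw(\sigma,\theta)\,d\sigma\,d\theta=0 .
$$

Thus $\mathcal Rw$ is constant in $\sigma>R$, and by compact support it is zero there. Helgason's support theorem [13, Ch. I, Theorem 2.6] says that a continuous, rapidly decreasing function whose integrals over all planes missing a closed ball are zero vanishes outside that ball. This proves the lemma. ∎

**Proposition 4.5.** *If $\rho\in\mathcal O$ and $\mathcal S_{\rho^\tau}=\mathcal S_\rho$ for all $\tau$, then $O(t)$ is independent of $t$.*

**Proof.** Let $\Omega$ be the unbounded component of the complement of $\overline{\bigcup_tO(t)}$.

*Step 1: Unique continuation.* Holmgren's theorem [14, Theorem 8.6.5] gives unique continuation for the wave equation across noncharacteristic surfaces, and in particular across cylinders over spheres. Since $\Omega$ is connected, a solution in $\mathbb R\times\Omega$ which vanishes for $|x|\ge R$ vanishes identically.

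Lemma 4.4 applies to $u_g^{\rho^\tau}-u_g^\rho$. Therefore

$$
u_g^{\rho^\tau}=u_g^\rho\quad\text{in }\mathbb R\times\Omega,\qquad\text{for all }\tau\in\mathbb R,\ g\in\mathcal D. \tag{4.2}
$$

*Step 2: The solutions vanish on $\partial\Omega$.* Let $x_0\in\partial\Omega$ and $t\in\mathbb R$. There are times $t_n$ and points $x_n\in O(t_n)$ with $x_n\to x_0$. A subsequence of $\rho^{t_n-t}$ converges to some $\tilde\rho\in\mathcal O$, and $\tilde\rho(t,x_0)\le0$.

By (4.2) and Lemma 4.1(b), $u_g^{\tilde\rho}=u_g^\rho$ in $\mathbb R\times\Omega$. Both functions are continuous on $\mathbb R^4$, and the first vanishes at $(t,x_0)$. Hence

$$
u_g^\rho(t,x_0)=0\qquad\text{for all }t\in\mathbb R,\ g\in\mathcal D. \tag{4.3}
$$

*Step 3: A point source.* Suppose that $x_0\in\partial\Omega$ and $x_0\notin O(t_1)$ for some $t_1$. Choose real cutoffs $\zeta(t)$ and $\eta(x)$, equal to $1$ near $t_1$ and $x_0$ respectively. Take their supports so small that

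$$
q_0(t,x)=\eta(x)\,\frac{\zeta(t+|x-x_0|)}{4\pi|x-x_0|}
$$

is compactly supported in $\{\rho>0\}$. Then $\Box q_0-\zeta(t)\delta_{x_0}$ is smooth. Subtracting a smooth solution of the backward Dirichlet problem, we obtain $q$ such that

$$
\Box q=\zeta(t)\delta_{x_0}\ \text{ where }\rho>0,\qquad q=0\ \text{ where }\rho=0,\qquad q=0\ \text{ for }t\gg0 .
$$

Green's formula and (4.3) give

$$
\frac{d}{dt}[q,u_g^\rho]=-i\,\zeta(t)\,u_g^\rho(t,x_0)=0 .
$$

So $[g,q](t)=0$ for $t\ll0$, for each $g\in\mathcal D$. By the time-reversed Lemma 4.4 and unique continuation, $q=0$ in $\mathbb R\times\Omega$. This is impossible, because $|q(t_1,x)|\to\infty$ as $x\to x_0$.

*Step 4: Conclusion.* We have shown that $\partial\Omega\subset O(t)$ for every $t$. The complement of $O(t)$ is connected, contains $\Omega$, and does not meet $\partial\Omega$. It therefore equals $\Omega$. ∎

**Proof of Theorem 3.** If the theorem fails, Proposition 4.2 gives a motion which satisfies (4.1) and has $\mathsf v_\rho(0)\ge\varepsilon$. By Propositions 4.3 and 4.5 its surface is at rest. So $\mathsf v_\rho(0)=0$, a contradiction. ∎

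## 5. Concluding Remarks

In both models, persistent localized forcing produces a number of particles that grows at least linearly with its duration. No choice of amplitude, frequency or shape can cancel this growth. Three questions are not settled here.

### 5.1 The size of the rate

The constants in (1.3) and (1.5) come from compactness and are not explicit. Semiclassical calculations [4, 6] predict extremely small rates for slow, weak fields. An explicit bound would require quantitative versions of the continuation steps in Section 3.

### 5.2 Fields which are not confined

Plane waves show that some localization is needed in Theorem 2. Our proof uses compact spatial support of the time-dependent part to continue $\Phi_j(E)$ across the mass gap. It does not cover fields which radiate to infinity, such as a focused laser beam.

### 5.3 Other backgrounds

Propositions 4.2 and 4.3 use only causality, conservation of the form $[\cdot,\cdot]$, and continuous dependence on the background. We expect them to extend to localized time-dependent metrics and dielectrics. One would then have to decide whether a background whose scattering commutes with time translations is stationary.

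## Appendix A. Proof of Lemma 1.3

Let $E$ range over a compact subset of $\{|E|>m\}$. We first show that the regular solution of (1.6) is bounded, by the usual argument for potentials of bounded variation (compare [32]). Put

$$
\mathcal L=(E-m-\phi)\,y_1^2-\frac{2\kappa}r\,y_1y_2+(E+m-\phi)\,y_2^2 .
$$

For large $r$ this form is definite, uniformly in $E$. When it is differentiated along (1.6), only the derivatives of the coefficients remain. So

$$
|\mathcal L'|\le\big(|\phi'|+|\kappa|r^{-2}\big)|y|^2 .
$$

Gronwall's inequality gives $|y(r;E)|\le C$ for $r\ge1$.

Equation (1.6) also gives

$$
(E-E')\int_0^Ly(r;E)\cdot y(r;E')\,dr=y_1(L;E)\,y_2(L;E')-y_2(L;E)\,y_1(L;E').
$$

The principal value kernel $(E-E')^{-1}$ has norm $\pi$ on $L^2(\mathbb R)$. Hence, for all $L\ge1$,

$$
\int_0^L\Big|\int a(E)\,y(r;E)\,dE\Big|^2dr\le2\pi C^2\|a\|_2^2 .
$$

Thus $\|f_{j,a}\|\le C'\|a\|_2$.

Since $H_0f_{j,a}=f_{j,Ea}$ as distributions, $f_{j,a}$ lies in the domain of $H_0$. The function $t\mapsto f_{j,ae^{-iEt}}$ solves $i\partial_tf=H_0f$ in $L^2$, which proves the evolution formula.

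By Fourier inversion, $\gamma(H_0)f_{j,a}=f_{j,\gamma a}$ for every Schwartz function $\gamma$. This vector vanishes if $\gamma a=0$, and its norm is at most $C'\|a\|_\infty\|\gamma\|_2$. The statements about the spectral measure follow. ∎

## Appendix B. Proof of Lemma 3.3

Let $\hat A(\nu,\xi)$ be the distributional Fourier transform of $A$, with kernel $e^{i\nu t-i\xi\cdot x}$. Restrict $y$ in (3.3) to $\theta^\perp$, and transform in $(s,y)$ with dual variables $(\nu,\eta)$. The result is

$$
(\hat A_0-\theta\cdot\hat{\mathbf A})(\nu,\ \nu\theta+\eta). \tag{B.1}
$$

For $A$ with compact support this is Fubini's theorem. For $\eta\ne0$, the map $(\nu,\theta,\eta)\mapsto(\nu,\nu\theta+\eta)$ is a submersion onto $\{|\nu|<|\xi|\}$. Pullback by a submersion is continuous on distributions. Cutting off in time and passing to the limit therefore gives the formula for our $A$ on the set $\eta\neq0$.

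The fibre over $(\nu,\xi)$ is the circle

$$
\theta=\frac{\nu\,\xi}{|\xi|^2}+\sqrt{1-\frac{\nu^2}{|\xi|^2}}\,\big(e_1\cos\vartheta+e_2\sin\vartheta\big),
$$

where $e_1(\xi),e_2(\xi)$ is a local orthonormal frame of $\xi^\perp$. By hypothesis (B.1) vanishes. Integrating it against $1$, $\cos\vartheta$ and $\sin\vartheta$ gives

$$
\xi\times\hat{\mathbf A}=0,\qquad\xi\,\hat A_0=\nu\,\hat{\mathbf A}\qquad\text{for }|\nu|<|\xi| .
$$

These equations say that $\hat F=0$ in that region.

For $Z\in C_c^\infty(\mathbb R)$, the function $\xi\mapsto\int Z(\nu)\hat F(\nu,\xi)\,d\nu$ is the Fourier transform of a distribution supported in $\overline B$. It is entire and vanishes for large real $\xi$, so it vanishes identically. Hence $F=0$. ∎

## Appendix C. Wellposedness

We prove Lemma 4.1 from two published results.

1. Consider the wave equation with a smooth timelike boundary, zero Dirichlet data and a source in $C_c^\infty$ of the interior. It has exactly one $H^1_{loc}$ solution which vanishes in the past, and this solution is smooth up to the boundary [15, Theorem 24.1.1]. The same holds with time reversed.

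2. For a fixed smooth obstacle with connected exterior, the wave operators are unitary from the free energy space onto the exterior energy space. They intertwine the two evolutions [21, Ch. V].

**(a)** Apply the first result to $u-\zeta(t)g$, where $\zeta=1$ for $t\ll0$ and $\zeta$ has dropped to zero before $g$ reaches $B$. This gives existence and smoothness. Finite propagation speed gives the statement about supports.

Choose $\eta\in C_c^\infty((-\delta,\delta))$ with $0\le\eta\le1$ and $\eta(0)=1$. By (1.4), the vector field

$$
\partial_t-\eta(\rho)\,\frac{\partial_t\rho}{|\nabla\rho|^2}\,\nabla\rho\cdot\nabla
$$

is uniformly timelike, has uniformly bounded derivatives, and is tangent to the boundary. Using it as a multiplier produces no boundary term. We obtain

$$
\|\nabla_{t,x}u(t)\|_2\le Ce^{C|t-s|}\,\|\nabla_{t,x}u(s)\|_2, \tag{C.1}
$$

with $C$ independent of $\rho\in\mathcal O$. Continuity in $g$ follows.

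**(b)** By (C.1), the functions $u_g^{\rho_n}$ are bounded in $H^1(I\times\mathbb R^3)$. Any weak limit vanishes where $\rho<0$, so its trace on the boundary is zero. It solves the wave equation where $\rho>0$, and it equals $g$ for $t\ll0$. By uniqueness it is $u_g^\rho$. Averaging $[f,u](t)$ over a late time interval gives a weakly continuous functional of $u$, so the forms converge.

**(c)** For a fixed obstacle, let $\omega_O$ be the self-adjoint generator of the evolution on the energy space $\mathcal H^1$. Let $\mathcal H^\sigma$ be the completion in the norm $\||\omega_O|^{\sigma-1}\cdot\|_{\mathcal H^1}$. With no obstacle, $\mathcal H^{1/2}=\mathcal H$.

We have $[u,v]=\langle u,\omega_O^{-1}v\rangle_{\mathcal H^1}$. So this form puts $\mathcal H^1$ and $\mathcal H^0$ in duality. By the second result, the wave operators are unitary on $\mathcal H^{1/2}$ and preserve the form.

By (C.1), the propagator across the interval of motion and its inverse are bounded between the energy spaces. They preserve $[\cdot,\cdot]$ by Green's formula. They are therefore bounded on $\mathcal H^0$ by duality, and on $\mathcal H^{1/2}$ by interpolation.

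The scattering operator $S_\rho$ is the composition of the incoming wave operator, this propagator, and the inverse of the outgoing wave operator. Each factor commutes with complex conjugation and preserves the form, so $S_\rho^*JS_\rho=J$. Finally, each $f\in\mathcal D$ solves the exterior problem for large $|t|$, and so coincides there with its image under the corresponding wave operator. This gives $\mathcal S_\rho(f,g)=\langle f,JS_\rho g\rangle$. ∎
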